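# A short proof of the central limit theorem for the spatial Λ-Fleming–Viot process with power-law dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of Forien and Wiederhold for the spatial Λ-Fleming–Viot process with mutation. One variance bound gives tightness and identifies the limiting noise in all regimes at once. No martingale measures are used. The proof also shows that the printed statement needs a correction. When the stability index equals the dimension, the theorem holds if and only if a logarithmic condition on the scaling is satisfied. We thus prove the theorem in every case in which it is true.

## 1. Introduction

**Previous results.** The spatial Λ-Fleming–Viot process is due to Barton, Etheridge and Véber [BEV], and the version with mutation to Véber and Wakolbinger [VW]. Forien and Penington [FP] proved a central limit theorem for two types. Forien [F] treated infinitely many types, with a fixed or power-law event radius. Forien and Wiederhold [FW, Theorem 3.4] extended this to two different radii and a radius-dependent impact. That is the theorem considered here.

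To my knowledge, the proof in [FW] is the only one available. It has four parts:

- a representation by stochastic integrals against worthy martingale measures [W];
- two limit theorems for such integrals, imported from [F];
- $L^p$ convergence rates for the generators, proved regime by regime;
- three separate arguments identifying the noise.

**What is new.** Our proof rests on one observation. Each jump of the fluctuation field is the offspring added minus the individuals removed. The quadratic variation of the first part is *linear* in the state of the population. The second part is *the fluctuation field itself*, tested on a ball. So one variance bound for linear functionals controls both parts, and the same bound gives tightness.

The regimes enter only through two explicit Fourier symbols and a bound on the jumps. Pointwise limits of the symbols suffice. The whole convergence proof is in Sections 3–5, and its only non-elementary inputs are the criteria of Aldous and Mitoma, which are stated in Section 5. Section 6 deduces the Wright–Malécot formula. Section 7, which the convergence proof does not use, shows that the logarithmic condition is necessary.

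Backward test functions are a standard tool for fluctuation limits, as in Holley and Stroock [HS]. They also appear in [FP, F, FW], and [F, FW] use a version of the bound (6) below. Fourier analysis of genetic correlations is classical [KW].

## 2. The model and the theorem

Let $V_r$ be the volume of $B(0,r)\subset\mathbb R^d$, and put $m_r=\mathbf 1_{B(0,r)}/V_r$.

**Parameters.** Each regime specifies a measure $\nu$ on radii $r_1,r_2\ge1$ and an impact function $v$. Here $u_0,\mu,a,a_1,a_2>0$ and $b,c,c_1,c_2\ge0$.

| | one tail | two tails |
|---|---|---|
| $\nu$ | $r_2^{-1-d-a+c}dr_2$, with $r_1=r_2^b$ | $r_1^{-1-a_1+c_1}r_2^{-1-d-a_2+c_2}dr_1dr_2$ |
| $v$ | $u_0r_2^{-c}$ | $u_0r_1^{-c_1}r_2^{-c_2}$ |
| $\alpha_1,\ \alpha_2$ | $a/b,\ a$ | $a_1,\ a_2$ |
| $\zeta_1,\ \zeta_2$ | $u_0V_1/b,\ u_0V_1$ | $u_0V_1/a_2,\ u_0V_1/a_1$ |
| $\beta,\ \kappa$ | $a+c,\ u_0^2$ | $a_2+c_2,\ u_0^2/(a_1+c_1)$ |

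The last three rows record two facts that can be read off from the first two:

- The finite measure $\pi=vV_{r_2}\nu$ has $r_i$-marginal $\zeta_ir^{-1-\alpha_i}dr$ on $[1,\infty)$. If $b=0$, then instead $r_1\equiv1$ and we set $\alpha_1=\infty$.
- The measure $v^2\nu$ has $r_2$-marginal $\kappa r^{-1-d-\beta}dr$ on $[1,\infty)$.

Put $\alpha=\alpha_1\wedge\alpha_2\wedge2$, so that $\alpha\le\beta$. In the one-tail regime write $c_2=c$. Given $\delta=\delta_N\to0$, put

$$\theta_N=\begin{cases}1&\beta<d,\\ 1/\log(1/\delta)&\beta=d,\\ \delta^{\beta-d}&\beta>d,\end{cases}\qquad \eta_N=\delta^{\alpha-\beta}\theta_N,\qquad n=N\eta_N .$$

**The rescaled process.** A state $\rho$ assigns a probability measure $\rho(x,dk)$ on $[0,1]$ to each $x\in\mathbb R^d$. Write $\langle\rho,f\rangle=\iint f(x,k)\rho(x,dk)dx$ and $\lambda(x,dk)=dk$.

Let $\nu_N$ be the image of $N\delta^{-\alpha-d}\nu$ under $(r_1,r_2)\mapsto(v/N,\delta r_1,\delta r_2)$. In state $\rho$, events $(x,u,r_1,r_2,k)$ occur at rate

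$$d\Pi_\rho=dx\,\nu_N(du,dr_1,dr_2)\int m_{r_1}(y-x)\rho(y,dk)\,dy .$$

An event replaces $\rho(z,\cdot)$ by $(1-u)\rho(z,\cdot)$ plus an atom of mass $u$ at $k$, for every $z$ in $B=B(x,r_2)$. Mutation adds the drift $\mu(\lambda-\rho)$.

Let $(\rho_t)$ be the càdlàg solution, started from $\lambda$, of the corresponding martingale problem. Its test functions are $\Phi(\langle\rho,f\rangle)$ with $\Phi\in C^1$ and $f\in C_c$. This is the process $\boldsymbol\rho^N$ of [FW], and its existence and uniqueness [FW, Theorem 2.2] are part of the setting. The fluctuation field is

$$Z_t=Z^N_t=\sqrt n\,(\rho_t-\lambda).$$

**The limit.** Let $e$ be a unit vector. For $\alpha=2$, put

$$\mathcal D=\tfrac12\sigma^2\Delta_x,\qquad \sigma^2=\frac1{d+2}\int(r_1^2+r_2^2)\,d\pi .$$

For $\alpha<2$, put

$$\mathcal Df=\zeta\int_0^\infty(m_r*f-f)\frac{dr}{r^{1+\alpha}},\qquad \zeta=\sum_{i:\,\alpha_i=\alpha}\zeta_i,$$

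except that in the one-tail regime with $b=1$,

$$\zeta=u_0V_1^2(d+\alpha)\int_0^\infty (m_r*m_r)(e)\frac{dr}{r^{1+\alpha}}.\tag{1}$$

For $\beta<d$, let $K_\beta(dx,dy)=|x-y|^{-\beta}dx\,dy$. For $\beta\ge d$, let $K_\beta$ be the image of $dx$ under $x\mapsto(x,x)$. Put

$$\gamma=\begin{cases}\kappa\int_0^\infty V_r^2\,(m_r*m_r)(e)\,r^{-1-d-\beta}dr&\beta<d,\\ \kappa V_1^2&\beta=d,\\ \kappa V_1^2/(\beta-d)&\beta>d.\end{cases}$$

Let $Z^\infty$ be the mild solution of

$$dZ^\infty=(\mathcal D-\mu)Z^\infty dt+\sqrt\gamma\,dW,\qquad Z_0^\infty=0,$$

where the Wiener process $W$ has covariation $K_\beta(dx,dy)\,(dk\,\delta_k(dl)-dk\,dl)$.

We spell out its law. Call $f$ *centred* if $\int_0^1f(x,k)dk=0$ for all $x$. Both $Z^N$ and $Z^\infty$ vanish on functions of $x$ alone, so centred test functions suffice. Put

$$P^\infty_t=e^{t(\mathcal D-\mu)},\qquad Q(f)=\gamma\int_0^1\!\iint f(x,k)f(y,k)K_\beta(dx,dy)\,dk .$$

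Then $Z^\infty$ is the mean-zero Gaussian process such that, for centred $\phi_l$,

$$\operatorname{Var}\sum_l\langle Z^\infty_{t_l},\phi_l\rangle=\int_0^\infty Q\Big(\sum_{l:\,t_l\ge s}P^\infty_{t_l-s}\phi_l\Big)ds.\tag{2}$$

Let $\mathcal S$ be the nuclear Fréchet space of smooth functions on $\mathbb R^d\times[0,1]$ whose derivatives of all orders decrease rapidly.

**Theorem 1.** *In either regime, suppose that $\alpha_1\wedge\alpha_2\ne2$, that $\delta_N\to0$ and $N\eta_N\to\infty$, and that*

$$\sqrt{\eta_N/N}\;\delta_N^{\,d\wedge c_2}\to0.\tag{J}$$

*If $\alpha\ne d$, then $Z^N$ converges in distribution to $Z^\infty$ in $D(\mathbb R_+,\mathcal S')$. If $\alpha=d$, this convergence holds if and only if*

$$\frac{\log(1/\delta_N)}{N\eta_N}\to0.\tag{L}$$

This differs from the printed statement in three ways.

1. When $\alpha_1\wedge\alpha_2=2$, the formula for $\sigma^2$ in [FW, Table 1] has a zero denominator, so the limit is undefined. The proof in [FW] also omits this case.
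2. Formula (1) corrects a misprint in that table, whose entry for $b=1$ is not proportional to $u_0$. All other constants agree.
3. Condition (L) is missing from [FW]. For example, $d=2$, $a=3$, $b=1$, $c=0$, $\delta_N=e^{-N}$ satisfies all the hypotheses there, but convergence fails by Section 7. The gap is in [FW, §5.3.2], which passes from vague convergence of local averages to convergence of their product. Condition (L) says that the familiar logarithm in the two-dimensional Wright–Malécot formula [BDE] is negligible. It holds whenever $1/\delta_N$ grows at most polynomially.

**Conventions.** We take $N$ so large that $u_0\le N$, $\delta\le\frac12$ and $n\ge1$. Constants in $\lesssim$ and $\asymp$ depend only on the model parameters and on test functions that have been fixed. Convolutions and Fourier transforms act on $x$. The measure $d\xi$ includes the factor $(2\pi)^{-d}$.

## 3. Two Fourier symbols

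Let $j=\widehat{m_1}$. This function is real and radial, and we write $j(s)$ for its value at $|\xi|=s$. It is 1-Lipschitz, vanishes at infinity, and satisfies $|j|<1$ off the origin. Moreover,

$$1-j(s)\sim\frac{s^2}{2(d+2)}\quad(s\to0),\qquad 1-j(s)\asymp1\wedge s^2,\qquad\int j(r\xi)^2d\xi=\frac1{V_r}.$$

The symbol of $\mathcal D$ is $-D|\xi|^\alpha$, where $D=\sigma^2/2$ if $\alpha=2$ and $D=\zeta\int_0^\infty(1-j(s))s^{-1-\alpha}ds$ otherwise.

Dispersal is described by an even integrable kernel and its symbol:

$$\ell_N=\int uV_{r_2}\,m_{r_1}*m_{r_2}\,d\nu_N,\qquad\psi_N(\xi)=\int(1-\cos\xi\cdot y)\,\ell_N(y)\,dy.$$

The noise is described by the $r_2$-marginal $\omega_N$ of $nu^2V_{r_2}^2\nu_N$ and by a second symbol:

$$\omega_N(dr)=\kappa V_1^2\theta_N\,r^{d-\beta-1}\mathbf 1_{r\ge\delta}\,dr,\qquad q_N(\xi)=\int j(r\xi)^2\,\omega_N(dr).\tag{3}$$

Integrating (3) gives

$$\int nu^2(V_{r_2}\wedge V_{r_2}^2)\,d\nu_N=\int(1\wedge V_r^{-1})\,\omega_N(dr)\lesssim1.\tag{4}$$

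Finally, put

$$p_N=\frac1n\int\frac{q_N}{\mu+\psi_N}\,d\xi,\qquad\varepsilon_N=\int\min\Big(1,\;p_N,\;\frac1{nV_r}\Big)\,\omega_N(dr).$$

**Lemma 2.**

(a) *$\psi_N(\xi)\to D|\xi|^\alpha$, and $\psi_N(\xi)\asymp|\xi|^\alpha\wedge\delta^{-\alpha}$.*

(b) *The function $\sup_Nq_N$ is integrable on $|\xi|\le1$ and bounded on $|\xi|\ge1$. Off the origin, $q_N$ converges to a function $q_\infty$ such that $\int q_\infty|\hat g|^2d\xi=\gamma\iint g(x)g(y)K_\beta(dx,dy)$ for real $g\in L^1\cap L^\infty$.*

(c) *If $\alpha\neq d$, or if (L) holds, then $\varepsilon_N\to0$.*

*Proof.* (a) We have $\psi_N(\xi)=\delta^{-\alpha}\psi(\delta\xi)$, where

$$\psi(\xi)=\int(y_1+y_2-y_1y_2)\,d\pi,\qquad y_i=1-j(r_i\xi)\in[0,2].$$

The function $\psi$ is continuous, is positive off the origin, and has a positive limit at infinity. So it suffices to show that $\psi(\xi)\sim D|\xi|^\alpha$ as $\xi\to0$. For $\alpha=2$ this is dominated convergence, since $\sigma^2<\infty$.

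Let $\alpha<2$. If $\alpha_i=\alpha$, then

$$\int y_i\,d\pi=\zeta_i|\xi|^\alpha\int_{|\xi|}^\infty(1-j(s))s^{-1-\alpha}ds.$$

If $\alpha_i>\alpha$, then $\int y_i\,d\pi=o(|\xi|^\alpha)$, because $y_i\lesssim(r_i|\xi|)^{\alpha'}$ for a fixed $\alpha'\in(\alpha,\alpha_i\wedge2)$. In particular, the cross term $\int y_1y_2\,d\pi$ is $o(|\xi|^\alpha)$ if $\alpha_1\neq\alpha_2$. It is $O(|\xi|^{2\alpha})$ in the two-tail regime, where $\pi$ is a product measure.

Only $b=1$ remains. There $\psi(\xi)\sim u_0V_1\int_0^\infty(1-j(r\xi)^2)r^{-1-\alpha}dr$, which corresponds to the jump kernel $u_0V_1\int_0^\infty m_r*m_r\;r^{-1-\alpha}dr$. This kernel is radial and homogeneous of degree $-d-\alpha$. By (1), it equals the kernel $\zeta|y|^{-d-\alpha}/(V_1(d+\alpha))$ of $\mathcal D$.

(b) By (3),

$$q_N(\xi)=\kappa V_1^2\theta_N|\xi|^{\beta-d}\int_{\delta|\xi|}^\infty j(s)^2s^{d-\beta-1}ds .$$

The integral converges at infinity because $j\in L^2(\mathbb R^d)$. For $\beta\ge d$, the facts $j^2\le1$ and $j(0)=1$ give $q_N(\xi)\to\gamma$ and $q_N(\xi)\lesssim1+\log_+(1/|\xi|)$.

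For $\beta<d$, the function $q_N$ converges from below to a multiple $q_\infty$ of $|\xi|^{\beta-d}$. By Plancherel and scaling, the quadratic form of $q_\infty$ has kernel $\kappa\int_0^\infty V_r^2(m_r*m_r)(y)r^{-1-d-\beta}dr=\gamma|y|^{-\beta}$.

(c) For $\beta<d$, use dominated convergence and $n\to\infty$. For $\beta\ge d$, (4) gives $\varepsilon_N\lesssim p_N+1/n$, so we show that $p_N\to0$.

If $\alpha<d$, then (a) and scaling give, for $r\geq\delta$,

$$\int\frac{j(r\xi)^2}{\psi_N(\xi)}d\xi\lesssim\int j(r\xi)^2(|\xi|^{-\alpha}+\delta^\alpha)\,d\xi\lesssim r^{\alpha-d}.$$

Hence $np_N\lesssim\int r^{\alpha-d}\omega_N(dr)\lesssim\eta_N$, that is, $p_N\lesssim1/N$.

If $\alpha\ge d$, note that $\int q_N\,d\xi=\int V_r^{-1}\omega_N(dr)\lesssim\delta^{-d}$ by (4). Splitting at $|\xi|=1$ and $|\xi|=1/\delta$, and using (a) and (b), we get

$$np_N\lesssim1+\int_1^{1/\delta}s^{d-\alpha-1}ds+\delta^{\alpha-d}.$$

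This is $O(1)$ if $\alpha>d$ and $O(\log(1/\delta))$ if $\alpha=d$. ∎

## 4. The variance bound and the noise

Let $E$ be the space of Borel functions $f(x,k)$, continuous in $k$, for which $f^*(x)=\sup_k|f(x,k)|$ is bounded and integrable. Put

$$\|f\|_1=\int f^*,\qquad\|f\|=\max(\|f\|_1,\sup f^*).$$

The operator $Lf=\ell_N*f-(\int\ell_N)f$ is bounded on $E$. The semigroup $P_t=e^{t(L-\mu)}$ is convolution with a positive measure, and has Fourier multiplier $e^{-t(\mu+\psi_N)}$. Hence $(P_tf)^*\le P_tf^*$ and $\|P_tf\|\le e^{-\mu t}\|f\|$.

An event changes $\langle Z,f\rangle$ by

$$J=J_{\rm in}-J_{\rm out},\qquad J_{\rm in}=\sqrt n\,u\int_Bf(z,k)\,dz,\qquad J_{\rm out}=\sqrt n\,u\,\langle\rho,\mathbf 1_Bf\rangle .$$

Both parts are bounded in absolute value by $\sqrt n\,uG$, where $G=\int_Bf^*$ satisfies

$$G\le\|f\|(1\wedge V_{r_2}),\qquad\int G\,dx=V_{r_2}\|f\|_1.\tag{5}$$

Define $\Gamma_t(f)=\int J^2d\Pi_{\rho_t}$ and

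$$Q_N(f)=\int J_{\rm in}^2\,d\Pi_\lambda=\int_0^1\!\!\int q_N(\xi)|\hat f(\xi,k)|^2d\xi\,dk,$$

where the second equality is Plancherel's. By (4) and (5), we have the deterministic bound

$$\Gamma_t(f)\le4Q_N(f^*)=4\iint nu^2G^2\,dx\,d\nu_N\lesssim\|f\|\,\|f\|_1.\tag{6}$$

**Dynkin's formula.** Fubini's theorem gives $\int J\,d\Pi_\rho=\sqrt n\langle\rho,Lf\rangle=\langle Z,Lf\rangle$. Let $\Phi$ be smooth, let $s\mapsto f_s$ be a $C^1$ curve in $E$, and put $X_s=\langle Z_s,f_s\rangle$. Then $\Phi(X_s)$ is a martingale plus the time integral of

$$\Phi'(X_s)\langle Z_s,(\partial_s+L-\mu)f_s\rangle+\int\big[\Phi(X_s+J)-\Phi(X_s)-\Phi'(X_s)J\big]d\Pi_{\rho_s},\tag{7}$$

where $J$ is computed from $f_s$.

For constant $f_s=f\in C_c$, this is the martingale problem. For fixed $N$, both $|\langle Z,f\rangle|$ and $\int|J|\,d\Pi_\rho$ are at most $C_N\|f\|_1$. So all terms are locally bounded and locally Lipschitz in $f$ for $\|\cdot\|_1$, uniformly in $\rho$. Density of $C_c$ in this norm gives the formula for constant $f\in E$. Freezing $f_s$ on the intervals of a fine partition then gives the general case.

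**Lemma 3 (variance bound).** *We have $\mathbb E\rho_t=\lambda$ and, for $f\in E$,*

$$\mathbb E\langle Z_t,f\rangle^2=\int_0^t\mathbb E\,\Gamma_s(P_{t-s}f)\,ds\;\lesssim\;\min\big(\|f\|\,\|f\|_1,\;np_N\|f\|_1^2\big).\tag{8}$$

*Proof.* Take $f_s=P_{t-s}f$, so that the first term in (7) vanishes. The choices $\Phi(x)=x$ and $\Phi(x)=x^2$ give the two equalities. By (6), the variance is at most

$$4\int_0^\infty Q_N(P_sf^*)\,ds=2\int\frac{q_N\,|\widehat{f^*}|^2}{\mu+\psi_N}\,d\xi .$$

For the first bound, drop $\psi_N$ and use (6). For the second, use $|\widehat{f^*}|\le\|f\|_1$. ∎

Applying this bound to each part of the jump shows that $\Gamma_t$ is nearly deterministic.

**Lemma 4.** *For centred $f\in E$ and all $t\ge0$,*

$$\mathbb E\,|\Gamma_t(f)-Q_N(f)|\lesssim\big(n^{-1/2}+\varepsilon_N^{1/2}\big)\|f\|^2 .$$

*Proof.* Assume $\|f\|=1$.

*The offspring added.* We have $\int J_{\rm in}^2d\Pi_\rho=\langle\rho,h\rangle$, where

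$$h(y,k)=\iint nu^2\,m_{r_1}(y-x)\Big(\int_{B(x,r_2)}f(z,k)\,dz\Big)^2dx\,d\nu_N .$$

The function $h$ is deterministic, and $\langle\lambda,h\rangle=Q_N(f)$. By (4) and (5), $h\in E$ and $\|h\|\lesssim1$. So Lemma 3 gives

$$\mathbb E\Big|\int J_{\rm in}^2d\Pi_{\rho_t}-Q_N(f)\Big|=n^{-1/2}\,\mathbb E|\langle Z_t,h\rangle|\lesssim n^{-1/2}.$$

*The individuals removed.* Since $f$ is centred, $J_{\rm out}=u\langle Z_t,\mathbf 1_Bf\rangle$. The trivial bound and Lemma 3 give

$$\mathbb E\langle Z_t,\mathbf 1_Bf\rangle^2\lesssim\min(nG^2,\;np_NG^2,\;G).$$

The quantity $J_{\rm out}$ does not depend on the parental type $k$. Integrating over $x$ with (5) therefore yields

$$\mathbb E\int J_{\rm out}^2\,d\Pi_{\rho_t}\lesssim\int u^2\min(nV_{r_2}^2,\;np_NV_{r_2}^2,\;V_{r_2})\,d\nu_N=\varepsilon_N .$$

Finally, $J^2-J_{\rm in}^2=-J_{\rm out}(J+J_{\rm in})$, and $\int(J+J_{\rm in})^2d\Pi_\rho\le9Q_N(f^*)\lesssim1$. The Cauchy–Schwarz inequality completes the proof. ∎

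## 5. Proof of convergence in Theorem 1

Assume (L) if $\alpha=d$, so that $\varepsilon_N\to0$. We use two standard criteria.

- *Aldous* [JS, Theorem VI.4.5]. Adapted real càdlàg processes $X^N$ are tight if two conditions hold for every $T$. First, the variables $\sup_{t\le T}|X^N_t|$ are tight. Second, $X^N_{T_2}-X^N_{T_1}\to0$ in probability as $\tau\to0$, uniformly in $N$ and in stopping times $T_1\le T_2\le(T_1+\tau)\wedge T$.
- *Mitoma* [M; W, Theorems 6.13 and 6.15; see also FM for the half-line]. A sequence $Z^N$ in $D(\mathbb R_+,\mathcal S')$ is tight if $\langle Z^N,\phi\rangle$ is tight for each $\phi\in\mathcal S$. If its finite-dimensional distributions also converge, then it converges in distribution.

**Tightness.** Fix $\phi\in\mathcal S$. Since $\ell_N$ is even,

$$L\phi=\tfrac12\int[\phi(\cdot+y)+\phi(\cdot-y)-2\phi]\,\ell_N(y)\,dy .$$

By Taylor's formula with integral remainder, the bracket has norm $\lesssim1\wedge|y|^2\asymp1-j(y)$. The integral $\int(1-j)\ell_N$ is the mean of $\psi_N$ over the unit ball, which is bounded by Lemma 2(a). Thus $\|(L-\mu)\phi\|\lesssim1$.

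By (7),

$$X_t:=\langle Z_t,\phi\rangle=\int_0^t\langle Z_s,(L-\mu)\phi\rangle\,ds+M_t,$$

where $M$ is a martingale with predictable variation $\int_0^t\Gamma_s(\phi)\,ds$. Lemma 3 bounds the second moment of the integrand, and (6) bounds $\Gamma_s(\phi)$. The Cauchy–Schwarz and Doob inequalities give

$$\mathbb E\sup_{t\le T}X_t^2\lesssim T+T^2,\qquad\mathbb E|X_{T_2}-X_{T_1}|^2\lesssim(1+T)\tau .\tag{9}$$

So Aldous's criterion applies.

**Finite-dimensional distributions.** Fix times $0\le t_1<\dots<t_m$ and centred $\phi_1,\dots,\phi_m\in\mathcal S$. Put

$$f_s=\sum_{l:\,t_l\ge s}P_{t_l-s}\phi_l,\qquad X_s=\langle Z_s,f_s\rangle+\sum_{l:\,t_l<s}\langle Z_{t_l},\phi_l\rangle,\qquad\varphi(s)=\mathbb E\,e^{iX_s}.$$

Then $\|f_s\|\lesssim1$, $X_0=0$ and $X_{t_m}=\sum_l\langle Z_{t_l},\phi_l\rangle$. Applying (7) between consecutive times shows that $\varphi$ is absolutely continuous, with

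$$\varphi'(s)=\mathbb E\Big[e^{iX_s}\int(e^{iJ}-1-iJ)\,d\Pi_{\rho_s}\Big].$$

Since $r_2\ge\delta$, we have $u\le u_0N^{-1}(\delta/r_2)^{d\wedge c_2}$. Also $1\wedge V_{r_2}\lesssim r_2^{d\wedge c_2}$. So (5) and (J) give

$$|J|\lesssim\sqrt{\eta_N/N}\,\delta^{d\wedge c_2}\to0 .$$

By Taylor's formula and (6), the inner integral is therefore $-\frac12\Gamma_s(f_s)+o(1)$, with a deterministic bound on the error. Lemma 4 now gives

$$\varphi'(s)=-\tfrac12Q_N(f_s)\,\varphi(s)+o(1)$$

uniformly in $s$. Hence

$$\varphi(t_m)=\exp\Big(-\frac12\int_0^{t_m}Q_N(f_s)\,ds\Big)+o(1).$$

We have $|\hat f_s|\le\sum_l|\hat\phi_l|$. By Lemma 2(a), Lemma 2(b) and dominated convergence, the integral tends to the variance (2). So the finite-dimensional distributions converge to those of $Z^\infty$. That process is continuous in mean square, so it is the limit supplied by Mitoma's criterion. ∎

## 6. The law of large numbers and the Wright–Malécot formula

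The first bound in (9) says that

$$\mathbb E\sup_{t\le T}\langle\rho_t-\lambda,\phi\rangle^2\lesssim(T+T^2)/n.$$

The constant depends on $\phi$ only through the norms of its $x$-derivatives of order at most two. This gives the law of large numbers [FW, Theorem 3.3], and it uses neither (J) nor (L).

For bounded probability densities $g_1,g_2$, the probability of identity is

$$I^N_t=\mathbb E\langle\rho_t\otimes\rho_t,\;g_1(x)g_2(y)\mathbf 1_{k=l}\rangle.$$

**Corollary 5.** *Under the assumptions of Theorem 1, including (L) if $\alpha=d$,*

$$N\eta_NI^N_t\to\gamma\int_0^t\!\iint P^\infty_sg_1(x)\,P^\infty_sg_2(y)\,K_\beta(dx,dy)\,ds .$$

Letting $t\to\infty$ gives the formula of [FW, Theorem 3.7].

*Proof.* Let $\chi(k)$ be $\cos2\pi mk$ or $\sin2\pi mk$, with $m\ge1$ an integer. By (8), Lemmas 2 and 4, and polarisation, $\mathbb E\langle Z_t,g_1\chi\rangle\langle Z_t,g_2\chi\rangle$ converges to half the right-hand side, uniformly in $m$.

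Add the sine and cosine terms, and average over $m\le M$, as in Wiener's lemma on atoms. As $M\to\infty$,

$$\frac1M\sum_{m\le M}\cos2\pi m(k-l)\to\mathbf 1_{k-l\in\mathbb Z}$$

boundedly. The types $0$ and $1$ carry no mass, because $\mathbb E\rho_t=\lambda$. So the averages tend to $nI_t^N$, and uniformity in $m$ gives the claim. ∎

## 7. Condition (L) is necessary

Let $\alpha=d$, so that $\beta\ge d$, and suppose that $Z^N$ converges in distribution to $Z^\infty$. We show that local relatedness reduces the noise, and must therefore vanish. We then show that it can vanish only under (L). Lemmas 2(a), 2(b) and 3 did not use (L), so they remain available.

Let $\chi(k)=\sqrt2\cos\pi k$ and $Y_t(z)=\int\chi(k)\rho_t(z,dk)$. Let $Y^r_t$ be the average of $Y_t$ over $B(0,r)$. By uniqueness, the law of $\rho_t$ is translation invariant. So we can define an even kernel almost everywhere by

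$$R_t(z-z')=\mathbb E\int nu^2\,\mathbf 1_{z,z'\in B}\,(\chi(k)-Y_t(z))(\chi(k)-Y_t(z'))\,d\Pi_{\rho_t}.$$

Write $R_t=R'_t+R''_t$, splitting the integral into $r_2\le1$ and $r_2>1$. Each part is bounded in absolute value by $8\int m_r*m_r\,\omega_N(dr)$ over the corresponding range of $r$. We have $\omega_N([\delta,1])\to\gamma$ and $\|m_r*m_r\|_2\le V_r^{-1/2}$. Hence, uniformly in $t$,

$$\|\hat R'_t\|_\infty\lesssim1,\qquad\|\hat R'_t\|_2\lesssim\delta^{-d/2},\qquad\|\hat R''_t\|_2\lesssim\theta_N\to0.\tag{10}$$

For fixed $\tau\in(0,1)$ and all $|\xi|\le\delta^{-\tau}$, formula (3) also gives

$$|\hat R'_t(\xi)-\hat R'_t(0)|\lesssim\int_\delta^1(1\wedge r|\xi|)\,\omega_N(dr)\le\gamma\tau+o(1).\tag{11}$$

Put $\Lambda=\mu+\psi_N$. For real $g\in L^1\cap L^\infty$ we have $\mathbb E\Gamma_t(g\chi)=\int\hat R_t|\hat g|^2d\xi$. So the identity in (8) becomes

$$\mathbb E\langle Z_t,g\chi\rangle^2=\int S_t|\hat g|^2d\xi,\qquad S_t=\int_0^te^{-2(t-s)\Lambda}\hat R_s\,ds.\tag{12}$$

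In particular, the even function $S_t$ is nonnegative. Also,

$$\int_0^1S_t\,dt=\frac1{2\Lambda}\int_0^1\big(1-e^{-2(1-s)\Lambda}\big)\hat R_s\,ds.\tag{13}$$

We measure local relatedness by

$$U_t=\int_\delta^1\mathbb E(Y^r_t)^2\,\omega_N(dr)\ge0 .$$

**Step 1: $\hat R'_t(0)=\gamma-U_t+o(1)$ in $L^1([0,1],dt)$.** By translation invariance and $\mathbb E\rho_t=\lambda$,

$$\hat R'_t(0)=\int_{r_2\le1}\Big(1-\mathbb E(Y_t^{r_2})^2-2\,\mathbb E\big[Y_t^{r_2}(Y_t^{r_1}-Y_t^{r_2})\big]\Big)\,nu^2V_{r_2}^2\,d\nu_N.$$

We must show that the last expectation contributes $o(1)$. By (12) and polarisation, it equals $n^{-1}\int S_tH\,d\xi$, where

$$H(\xi)=j(r_2\xi)\big(j(r_1\xi)-j(r_2\xi)\big).$$

We have $|H|\le2\wedge(r_1+r_2)|\xi|$ and $\|H\|_2\lesssim r_2^{-d/2}\le\delta^{-d/2}$. Lemma 2(a) gives $1/\Lambda\lesssim\delta^d+(1+|\xi|)^{-d}$. So (10), (13) and Cauchy–Schwarz give

$$\int_0^1\!\!\int S_t|H|\,d\xi\,dt\lesssim\sup_s\big(\delta^d\|\hat R_s\|_2\|H\|_2+\|\hat R''_s\|_2\big)+\int\frac{|H|}{|\xi|^d}\,d\xi\lesssim1+\frac{r_1}{r_2}.$$

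In the last integral we used the pointwise bound for $|\xi|\le1/r_2$ and Cauchy–Schwarz elsewhere.

The expectation is also at most $4$ in absolute value, so its $L^1(dt)$ norm is $\lesssim1\wedge n^{-1}(1+r_1/r_2)$. It remains to check that $r_1/r_2$ is tight under the measures $\mathbf 1_{r_2\le1}nu^2V_{r_2}^2\nu_N$, whose masses tend to $\gamma$.

- With two tails, these are product measures. The variable $r_1/\delta\ge r_1/r_2$ has a normalised law that does not depend on $N$.
- With one tail and $b\le1$, we have $r_1\le r_2$.
- With one tail and $b>1$, we have $\beta>a/b\ge d$. Then $r_2/\delta$ has a fixed finite distribution under $\omega_N$, and $r_1/r_2=(r_2/\delta)^{b-1}$.

**Step 2: $\int_0^1U_t\,dt\to0$.** Fix a nonzero Schwartz function $g$. By (10), (11) with $\tau$ arbitrarily small, (12) and Step 1,

$$\mathbb E\langle Z_1,g\chi\rangle^2=\int_0^1(\gamma-U_s)\|P^\infty_{1-s}g\|_2^2\,ds+o(1).$$

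The process $Z^\infty$ has no fixed time of discontinuity, so $\langle Z_1,g\chi\rangle$ converges in distribution to $\langle Z^\infty_1,g\chi\rangle$. By Fatou's lemma, the lower limit of the left side is at least $\gamma\int_0^1\|P^\infty_{1-s}g\|_2^2\,ds$. Since $U_s\ge0$ and $\|P^\infty_{1-s}g\|_2\ge\|P^\infty_1g\|_2>0$, the claim follows.

**Step 3: conclusion.** By Steps 1 and 2, $\hat R'_s(0)\to\gamma$ in $L^1([0,1],ds)$. Fix $\tau$ small enough. By (11), for large $N$ and all $|\xi|\le\delta^{-\tau}$,

$$\int_\delta^1j(r\xi)^2\omega_N(dr)\ge\frac\gamma2,\qquad\int_0^1\big(1-e^{-2(1-s)\Lambda}\big)\hat R'_s\,ds\ge\frac\gamma2\int_0^1(1-e^{-2\mu s})\,ds .$$

On this ball $\Lambda\asymp1+|\xi|^d$. By (10) and Cauchy–Schwarz, $R''$ contributes $o(1)$ to the integral of (13) over the ball. Using (12) and $S_t\ge0$, we obtain

$$n\int_0^1U_t\,dt\;\ge\;\frac\gamma2\int_{|\xi|\le\delta^{-\tau}}\int_0^1S_t\,dt\,d\xi\;\gtrsim\int_{|\xi|\le\delta^{-\tau}}\frac{d\xi}{1+|\xi|^d}-o(1)\;\gtrsim\;\log(1/\delta).$$

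By Step 2, $\log(1/\delta)/n\to0$. This is (L), and the proof of Theorem 1 is complete. ∎
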